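\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Stab}{Stab}

\title{Degree conditions forcing directed cycles:\\ a simpler proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly, K\"uhn, and Osthus asked which minimum semidegree forces a directed cycle of a given length $\ell\ge4$ in a large oriented graph. Grzesik and Volec answered with an exact formula in terms of the least integer $k>2$ not dividing $\ell$. Their proof relies on flag algebra computations.

We give a shorter proof that needs no computer. It also shows that the formula requires a correction: it is valid exactly when $k$ is a prime or one of $4$, $8$, $9$. For every other $k$ we give a counterexample and determine the true threshold.
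\end{abstract}

\section{Introduction}

Much of the work on short cycles in oriented graphs goes back to the following problem.

\begin{conjecture}[Caccetta--H\"aggkvist~\cite{CH}]\label{conj:CH}
If all outdegrees in an $n$-vertex oriented graph are at least $n/\ell$, then some directed cycle has at most $\ell$ edges.
\end{conjecture}

Kelly, K\"uhn, and Osthus~\cite{KKO} asked for a cycle with exactly $\ell$ edges, under a bound on the minimum semidegree $\delta^\pm$, the least of all indegrees and outdegrees. Throughout the paper, $\ell\ge4$ is fixed and $k$ is the least integer greater than $2$ not dividing $\ell$. Note that $k$ is a prime power. Blow-ups of $C_k$ contain no $C_\ell$, and it was conjectured in~\cite{KKO} that any semidegree above $n/k$ forces $C_\ell$ when $n$ is large. The case $k=3$ was settled there.

\begin{theorem}[\cite{KKO}]\label{thm:KKO}
If $\ell\ge4$ and $n$ is large, then every $n$-vertex oriented graph $G$ with $\delta^\pm(G)>n/3$ contains $C_\ell$.
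\end{theorem}

Asymptotic results for long cycles appeared in~\cite{KKO,KOP}. Grzesik and Volec~\cite[Theorem~1.4]{GV} then stated that, for large $n$, the best possible condition forcing $C_\ell$ is
\begin{equation}\label{eq:GV}
\delta^\pm(G)\ge\frac{n+1}{4}\ \text{ if }\ell\equiv3\bmod 12,\qquad
\delta^\pm(G)\ge\frac nk+\frac{k-1}{2k}\ \text{ otherwise}.
\end{equation}
Their proof, the only one we know of, uses the flag algebra bound of Hladk\'y, Kr\'al', and Norin~\cite{HKN} on Conjecture~\ref{conj:CH} and two further computer-aided lemmas. The outdegree version of the problem was solved for $k=3$ by Czygrinow, Molla, Nagle, and Oursler~\cite{CMNO}, and for $\ell>20k^2$ by Grzesik, Jaworska, and Kuc~\cite{GJK}, who build on the tools of~\cite{GV}.

\subsection{Our results}

Let
\[
\gamma=\begin{cases}
0&\text{if }\ell\equiv3\bmod12,\\
k-p^{\lfloor q/2\rfloor}-p^{\lceil q/2\rceil}&\text{if $k=p^q\ge16$ with $p$ prime and $q\ge2$},\\
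\lfloor k/2\rfloor-1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\ell\ge4$ and all large $n$, the largest minimum semidegree of a $C_\ell$-free oriented graph on $n$ vertices is $\lfloor(n+\gamma)/k\rfloor$.
\end{theorem}

If $k$ is a prime or $k\in\{4,8,9\}$, this is the theorem of Grzesik and Volec, including its sharpness. For all other $k$ we have $\gamma\ge k/2$, so \emph{their theorem is false as stated}, although only in the additive term. The first such length is $\ell=360360$, where $k=16$ and a $C_\ell$-free graph can have semidegree $(n+8)/16$. The gap is in~\cite[Claim~4.4]{GV}, where a sumset with a non-trivial stabilizer is taken to yield the remainder $\ell$. This is justified when the sumset contains $0$, but can fail otherwise.

We keep the plan of~\cite{GV}: pass to closed walks, bound distances, find an approximate blow-up of $C_k$, and apply Kneser's theorem to the paths of length $2$ that disagree with it. There are three main simplifications.
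\begin{itemize}
\item The elementary Lemma~\ref{lem:CH} replaces all three flag algebra results. To make its weaker constants suffice, we apply it to an auxiliary graph when $k=5$, and compare the two neighborhoods of a vertex when $k=4$.
\item One greedy cleaning step (Lemma~\ref{lem:clean}) serves all lengths, including $6$. No stability theorem that classifies every vertex is needed.
\item The additive term then comes from adding up neighborhood sizes. One count covers all even $\ell\ge18$. Odd lengths, $C_6$, and $C_{12}$ need short counts of their own.
\end{itemize}
As in~\cite{GV}, the upper bound for $k=3$ is Theorem~\ref{thm:KKO}. The other results we quote are the standard ones in Section~\ref{sec:prelim}.

Section~\ref{sec:constr} contains the constructions, and Section~\ref{sec:frame} finds and cleans the approximate blow-up. The upper bound is completed in Sections~\ref{sec:even} and~\ref{sec:rest}.

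\section{Notation and Preliminaries}\label{sec:prelim}

Graphs are oriented, and paths, walks, and cycles are directed. A \emph{$p$-path} or \emph{$p$-walk} has $p$ edges. A \emph{blow-up} replaces each vertex by an independent set, called a \emph{blob}, and each edge by all the edges from one blob to the other. We write $B_i^+(v)$ for the set of ends of walks from $v$ of length between $1$ and $i$, and define $B_i^-(v)$ symmetrically.

Asymptotic notation refers to a sequence of graphs with $n\to\infty$ and is uniform over vertices. We pass to subsequences freely. We write $A\approx B$ if $|A\triangle B|=o(n)$.

\begin{prop}[Removal lemma~\cite{AS}]\label{prop:removal}
If an $n$-vertex graph has $o(n^{|V(F)|})$ copies of a fixed graph $F$, then they can all be destroyed by deleting $o(n^2)$ edges.
\end{prop}

By also discarding $o(n)$ vertices, we ensure that the minimum semidegree drops by only $o(n)$. By a theorem of Erd\H{o}s~\cite{Erd}, a graph with $\Omega(n^{|V(F)|})$ copies of $F$ contains every fixed blow-up of $F$. Hence in a $C_\ell$-free graph the proposition applies to every $F$ formed by a closed $\ell$-walk.

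\subsection{Bounds of Caccetta--H\"aggkvist type}

If a non-empty set $X\subseteq V(H)$ satisfies $\delta^+(H[X])\le c|X|$, then
\begin{equation}\label{eq:step}
|X\cup N^+(X)|\ge\delta^+(H)+(1-c)|X|.
\end{equation}
If this applies to $B_1^+(v),\dots,B_{i-1}^+(v)$, then
\begin{equation}\label{eq:ball}
|B_i^+(v)|\ge\frac{1-(1-c)^i}{c}\,\delta^+(H).
\end{equation}

We will also use the following dichotomy. If $N^+(v)$ is acyclic, then it has a sink, so $|B_2^+(v)|\ge2\delta^+(H)$. Otherwise, consider any vertex $z$ reachable within $N^+(v)$ from a cycle in $N^+(v)$. There are walks of all positive lengths from $v$ to $z$. So if $H$ has no closed $\ell$-walk, the distance from $z$ to $v$ is at least $\ell$.

Part (a) of the next lemma uses the induction of Shen~\cite{Shen}, which also appears in~\cite{GV}. Part (b) is a weak form of the result of~\cite{CMNO}.

\begin{lemma}\label{lem:CH}
Let $H$ be a graph on $N$ vertices.
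\begin{enumerate}
\item[(a)] If $H$ has no cycle of length at most $2m$, then $\delta^+(H)\le(1-2^{-1/m})N\le\frac{\ln2}{m}N$.
\item[(b)] If $H$ has no closed $3t$-walk for some $t\ge2$, then $\delta^+(H)\le N/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be $1-2^{-1/m}$ or $1/3$, respectively, and take a smallest counterexample. Then \eqref{eq:step} applies to all proper subsets, so $|B_i^+(v)|>(1-(1-c)^i)N$ for all $v$ and $i$.

In (a), every $B_m^+(v)$ has more than $N/2$ vertices. Thus $u\in B_m^+(v)$ and $v\in B_m^+(u)$ for some $u$ and $v$, which gives a cycle of length at most $2m$.

In (b), every $B_3^+(v)$ has more than $2N/3$ vertices. Take $x$ with indegree above $N/3$. Every vertex reaches $x$ in at most four steps, so $N^+(x)$ is acyclic and has a sink $y$. As $H$ has no $C_3$, the sets $N^-(x)$, $N^+(x)$, $N^+(y)$ are disjoint, which is impossible.
\end{proof}

\subsection{Additive number theory}

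For $A\subseteq\Z_k$, let $\Stab(A)=\{x:x+A=A\}$.

\begin{theorem}[Kneser~\cite{Kne}]\label{thm:kneser}
If $A_1,\dots,A_r\subseteq\Z_k$ are non-empty and $S=A_1+\dots+A_r$, then $|S|\ge\sum_i|A_i|-(r-1)|\Stab(S)|$.
\end{theorem}

A sum of $g$ or more integers has a non-empty subsum divisible by $g$. So every sum has a subsum of at most $g-1$ terms with the same remainder modulo $g$. Since $(g-1)a<\ell+g$ is equivalent to $(g-1)(a-1)\le\ell$, we obtain a classical bound for the coin problem.

\begin{lemma}\label{lem:coin}
Let $g,a_1,\dots,a_r$ be positive integers whose greatest common divisor divides $\ell$. If $(g-1)(\max_ia_i-1)\le\ell$, then $\ell$ is a non-negative integer combination of them.
\end{lemma}

For $k=7,8,9$, the length $\ell$ is a multiple of $60$, $420$, $840$, respectively. For $k\ge8$ we have $\ell\ge\operatorname{lcm}(1,\dots,k-1)\ge2^{k-1}$ by~\cite{Nair}. In particular, if $k\ge4$, then
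\begin{equation}\label{eq:long}
\ell\ge k^2-1\quad\text{unless }\ell\in\{6,9,12\}.
\end{equation}

\section{Constructions of $C_\ell$-free graphs}\label{sec:constr}

For every large $\delta$ we construct a $C_\ell$-free graph with $k\delta-\gamma$ vertices and semidegree at least $\delta$. Enlarging a blob then gives the lower bound in Theorem~\ref{thm:main} for all large $n$. We always start from a blow-up of $C_k$ with blobs $X_i$, $i\in\Z_k$. If $\gamma=0$, blobs of size $\delta$ suffice.

\subsection{The case $\gamma=\lfloor k/2\rfloor-1$}

This is a variant of the constructions in~\cite{GV}; see also~\cite{GJK}. Let $|X_0|=\delta-\gamma$, and let the other blobs have size $\delta$. To restore the degrees, choose $\gamma$-sets $A$ and $B$ as described below, and add all edges from $X_{-1}$ to $A$ and from $B$ to $X_1$.

Say that an edge from $X_i$ to $X_j$ has \emph{shift} $j-i-1\in\Z_k$. The shifts along an $\ell$-cycle must add up to $-\ell$. A cycle enters each vertex of $A$ and leaves each vertex of $B$ at most once.

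For $k\ge7$, take $s\in\{\pm3,\pm4\}$ coprime to $k$, with its sign chosen so that $\ell\equiv rs$ for some $1\le r\le k/2$. Choose $A\subseteq X_s$, and let $B$ have $r-1$ vertices in $X_s$ and the rest in $X_{-s}$. The total shift of a cycle is $js$ with $-r<j\le2\gamma-r+1<k-r$, so it is not $-\ell$.

For $k\in\{4,5\}$, take $A=\{a\}$ and $B=\{b\}$ as follows.
\[
\begin{array}{l|l|l}
(k,\ \ell\bmod k)&\text{choice}&\text{possible total shifts}\\\hline
(4,1),\ (5,1),\ (5,2)&a\in X_1,\ b\in X_{-1}&0,1,2\\
(5,4)&a\in X_2,\ b\in X_{-2}&0,2,4\\
(4,2),\ (5,3)&a=b\in X_1&0,1,-1
\end{array}
\]
In the last row we omit the loop at $a$, which has gained enough inneighbors in $X_{-1}$. None of these choices creates a pair of opposite edges.

\subsection{The case of composite $k\ge16$}

Write $k=hm$ with $h=p^{\lfloor q/2\rfloor}$ and $m=p^{\lceil q/2\rceil}\ge4$. Then $m$ divides $\ell$. Let $|X_i|=\delta$ if $i\equiv1\bmod m$ or $i\in\{0,-\ell\}$, and $|X_i|=\delta-1$ otherwise. For $j\in\Z_m$, let $Y_j$ be the union of the blobs $X_i$ with $i\equiv j\bmod m$. Fix $z_1\in X_1$ and $w\in X_{-\ell}$. Add new vertices $z_2,\dots,z_{m-1}$ and all the edges
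\[
Y_{j-1}\to z_j\quad(2\le j<m),\qquad z_j\to Y_{j+2}\quad(1\le j<m),\qquad Y_{-1}\setminus X_{-1}\to w.
\]
The graph is oriented and has $k\delta-(k-h-2)+(m-2)=k\delta-\gamma$ vertices.

Suppose $|X_i|=\delta-1$, and let $j=i\bmod m$. The vertices of $X_{i-1}$ gain the outneighbor $z_j$, or $w$ if $j=0$. The vertices of $X_{i+1}$ gain the inneighbor $z_{j-1}$, with the index taken modulo $m$. The new vertices have semidegree at least $h(\delta-1)$. So the minimum semidegree is at least $\delta$.

Give the label $j\in\Z_m$ to $z_j$ and to all of $Y_j$. The edges $z_j\to Y_{j+2}$ raise the label by $2$, and all other edges raise it by $1$. A cycle has at most $m-1$ edges of the first kind. As $m$ divides $\ell$, an $\ell$-cycle has none, and so it avoids the new vertices. Since $k$ does not divide $\ell$, it must use an added edge into $w$. Its other $\ell-1$ edges belong to the blow-up, so they lead from $w$ to $X_{-1}$. But there is no edge from $X_{-1}$ to $w$. Hence the graph is $C_\ell$-free.

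\section{Approximate structure of $C_\ell$-free graphs}\label{sec:frame}

We turn to the upper bound. By Theorem~\ref{thm:KKO}, we may assume $k\ge4$. From now on, $G$ runs through a sequence of $C_\ell$-free graphs with $n\to\infty$ vertices and minimum semidegree $\delta$, where
\begin{equation}\label{eq:counter}
k\delta\ge n+\gamma+1.
\end{equation}

A \emph{frame} consists of disjoint sets $X_i$, $i\in\Z_k$, of size $n/k+o(n)$, again called blobs, such that each vertex of $X_i$ has edges to all but $o(n)$ vertices of $X_{i+1}$ and from all but $o(n)$ vertices of $X_{i-1}$. Other edges are not restricted.

\begin{lemma}\label{lem:frame}
$G$ has a frame.
\end{lemma}

It is enough to find such sets with only $o(n^2)$ edges missing from each $X_i$ to $X_{i+1}$, since we may then discard $o(n)$ vertices. By Proposition~\ref{prop:removal}, $G$ has a subgraph $H$ with no closed $\ell$-walk and with semidegree at least $d=n/k-o(n)$. In the next two subsections, neighborhoods and walks are taken in $H$. By Lemma~\ref{lem:CH}(b), the bounds \eqref{eq:step} and \eqref{eq:ball} hold with $c=1/3$, both in $H$ and in its reverse.

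\subsection{Finding a frame when $k\ge5$}

Let $g\ge k$ be the length of a shortest cycle in $H$. Like~\cite{GV}, we exclude shortcuts, but we need to do so only at shortest cycles.

\begin{claim}\label{cla:shortcut}
If an edge $uv$ has an end on a $g$-cycle, then no walk from $u$ to $v$ has length $1+s$ with $1\le s\le k/2$.
\end{claim}

\begin{proof}
Suppose otherwise, and let $a-1$ be the distance from $v$ to $u$. Some vertex lies on closed walks of lengths $g$, $a$, and $a+s$. So $\ell$ is not a non-negative combination of these numbers.

\smallskip\noindent\textbf{Case $k\ge8$.}
Lemma~\ref{lem:CH}(a) gives $g\le2k-2$. With $m=\lfloor(k-1)/2\rfloor$, it also allows $c=1-2^{-1/m}$ in \eqref{eq:ball}. Hence every $B^\pm_{4m}(x)$ has at least $\frac{15m}{16\ln2}d>n/2$ vertices, and $a\le8m+1$. Now $\gcd(g,a,a+s)$ divides $s$, which divides $\ell$. Moreover,
\[
(g-1)(a+s-1)\le(2k-3)(8m+\lfloor k/2\rfloor)\le\ell,
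\]
as the middle term is $364$ for $k=8$, is $540$ for $k=9$, and is below $2^{k-1}$ for $k\ge11$. This contradicts Lemma~\ref{lem:coin}.

\smallskip\noindent\textbf{Case $k=7$.}
There is no closed $60$-walk. Lemma~\ref{lem:CH}(a) with $m=5$ gives $g\in\{7,8,9\}$. With $m=3$ it gives $|B_6^\pm(x)|\ge3.6d>n/2$, so $a\le13$. The numbers up to $12$ not dividing $60$ are $7,8,9,11$, and $60$ is a combination of any two of them. Thus $a\le12$ would force first $a=g$ and then $a+s=g$. So $a=13$. As $60=3\cdot7+3\cdot13=8+4\cdot13$, we have $g=9$. Each value of $s$ is now excluded by $60=2\cdot9+3\cdot14=4\cdot15=2\cdot9+2\cdot13+16$.

\smallskip\noindent\textbf{Case $k=5$.}
There is no closed $12$-walk. By \eqref{eq:ball}, $|B_4^+(x)|+|B_5^-(y)|\ge\frac{406}{81}d>n$, so all distances are at most $9$. Hence all in- and outneighborhoods are acyclic, and $|B_2^\pm(x)|\ge2d$. If $g\ge7$, then \eqref{eq:step} with $c=1-2^{-1/3}$ gives $|B_3^\pm(x)|>n/2$, and so a cycle of length at most $6$. Therefore $g=5$. If $a\le7$, then $a=5$ and $a+s\in\{6,7\}$, which is impossible. So $a\ge8$, and $B_3^+(v)$ is disjoint from $B_3^-(u)$.

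Define a graph $K$ on $A=N^+(v)$ by joining $x$ to $y$ when $y\in B_2^+(x)$. It is oriented because $g=5$. Thus $\delta^+(K)\le|A|/2$, and
\[
|B_3^+(v)|\ge|A|+2d-\delta^+(K)\ge5d/2.
\]
Likewise $|B_3^-(u)|\ge5d/2$. If the edges of $K$ all came from edges of $H$, or all from $2$-walks, then $K$ would have no closed $6$-walk. Lemma~\ref{lem:CH}(b) would then give $|B_3^+(v)|\ge8d/3$, whereas $8d/3+5d/2>n$. So both kinds of edges occur, and the same holds for $N^-(u)$.

Consequently, there are walks of lengths $1$ and $2$ from $v$ to some $v'$, and walks of lengths $1$ and $3$ from some $u'$ to $u$. Together with the two walks from $u$ to $v$, they give walks from $u'$ to $v'$ of all lengths from $3$ to $7$. The distance from $v'$ to $u'$ is between $a-3\ge5$ and $9$. This gives a closed $12$-walk.
\end{proof}

Let $y_0y_1\dots y_{g-1}$ be a $g$-cycle and $t=\lfloor k/2\rfloor$. As in~\cite{GV}, we note that two of the $k+1$ sets
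\[
N^-(y_0),\dots,N^-(y_t),\quad N^+(y_{t-1}),\dots,N^+(y_{k-2})
\]
must meet. By Claim~\ref{cla:shortcut}, they are $N^-(y_i)$ and $N^+(y_j)$ with $j\ge i$. This gives a closed walk of length at most $k$, so $g=k$.

By the claim, the $k$ sets $N^+(y_i)$ are disjoint. So they have size $n/k+o(n)$ and cover all but $o(n)$ vertices. The same holds for the sets $N^-(y_j)$. If $N^+(y_i)$ meets $N^-(y_j)$, then $j\in\{i+1,i+2\}$ because $g=k$, and the claim excludes $j=i+1$. Hence
\[
X_i:=N^+(y_{i-1})\cap N^-(y_{i+1})\approx N^+(y_{i-1}).
\]
Any $x\in X_i$ can replace $y_i$ on the cycle. So $N^+(x)$ is disjoint from $N^+(y_j)$ for all $j\ne i$, and $N^+(x)\approx X_{i+1}$. This proves Lemma~\ref{lem:frame} for $k\ge5$.

\subsection{Finding a frame when $k=4$}

We first record an observation about $G$.
\begin{itemize}
\item[$(*)$] Any two vertices have at least $4\delta-n\ge1$ common neighbors, ignoring directions. If disjoint sets $L$ and $R$ cover all but $o(n)$ vertices, then a vertex with neighbors in both is the middle of a $2$-path with one end in each.
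\end{itemize}
The second part holds because the vertex has both inneighbors and outneighbors in $L\cup R$.

\begin{claim}\label{cla:acyclic}
All inneighborhoods and outneighborhoods in $H$ are acyclic.
\end{claim}

\begin{proof}
Fix $v$. Let $K^+$ consist of the vertices reachable from a cycle in $H[N^+(v)]$, and $K^-$ of the vertices that can reach a cycle in $H[N^-(v)]$. Suppose that they are not both empty, and by symmetry that $|K^+|\ge|K^-|$.

Three applications of \eqref{eq:step} show that at least $\frac{19}9d+\frac8{27}|K^+|$ vertices are within distance $3$ from $K^+$. None of them is in $B_2^-(v)$, as $\ell\ge6$. On the other hand, some vertex of $H[N^-(v)]$ has indegree at most $|K^-|/3$ there: apply Lemma~\ref{lem:CH}(b) to the reverse of $H[K^-]$, or take a source if $K^-$ is empty. So $|B_2^-(v)|\ge|N^-(v)|+d-|K^-|/3$. Adding up,
\[
n\ge\tfrac{28}9d+|N^-(v)|-\tfrac1{27}|K^-|\ge\tfrac{110}{27}d,
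\]
a contradiction.
\end{proof}

It follows that $|B_2^\pm(v)|\ge2d$ and $|B_3^\pm(v)|\ge7d/3$. So any vertex reaches any other by a walk of length between $2$ and $5$.

\smallskip\noindent\textbf{Case 1: $H$ has $o(n^3)$ transitive triangles.}
Here we follow~\cite{GV}. By Proposition~\ref{prop:removal}, we may assume that there are none, so the underlying graph of $H$ is triangle-free. The undirected neighborhoods $L$ and $R$ of the ends of an edge are then disjoint independent sets of size $n/2+o(n)$. Restrict $H$ to $L\cup R$.

Greedily build an $(\ell-3)$-path $P$ in $G$ with one end in each of $L$ and $R$. For this we use edges of $H$, after starting with a $2$-path from $(*)$ if $\ell$ is odd. Say that $P$ goes from $y\in R$ to $x\in L$, and put
\[
X_0=N^+(x)\setminus P,\quad X_3=N^-(y)\setminus P,\quad X_1=L\setminus X_3,\quad X_2=R\setminus X_0.
\]
No edge goes from $X_0$ to $X_3$. So all four sets have size $n/4+o(n)$, and almost all edges from $X_0$ to $X_1$ and from $X_2$ to $X_3$ are present. As $H$ is oriented, the outdegrees in $X_1$ and $X_3$ then force almost all edges from $X_1$ to $X_2$ and from $X_3$ to $X_0$.

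\smallskip\noindent\textbf{Case 2: $H$ has $\Omega(n^3)$ transitive triangles.}
Call a $2$-walk $uwv$ \emph{far} if no walk from $v$ to $u$ has length $2$, $3$, or $4$. In that case $B_2^+(v)$ and $B_2^-(u)$ are disjoint, so they cover all but $o(n)$ vertices. Neither contains $w$, as $H$ has no $C_3$. Thus there are $o(n^3)$ far walks. Choose a transitive triangle with edges $uw$, $wv$, $uv$ such that $uwv$ is not far and $uv$ lies on only $o(n)$ far walks.

There is a walk from $v$ to $u$ of length $3$ or $4$. Suppose it has length $4$. Then $u$ lies on closed walks of lengths $5$ and $6$, which forces $\ell=9$. Each edge of the closed $5$-walk can be replaced by a walk that is longer by $1$, $2$, $3$, or $4$, and for $uv$ the increase can be $1$. Some of these five increases add up to $4$, which gives a closed $9$-walk. So the walk is $vxyu$, of length $3$. Now $u$ lies on closed walks of lengths $4$ and $5$, which forces $\ell=6$. Put
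\[
X_0=N^+(v),\quad X_1=N^-(u),\quad X_2=N^+(y),\quad X_3=N^-(x).
\]

If a walk of length $2$ or $3$ from $v$ ends at $z\in X_0$, then there are walks of lengths $2,3,4$ from $u$ to $z$, so $uvz$ is far. Hence only $o(n)$ vertices of $X_0$ end such walks. Also, no walk of length $1$, $3$, or $4$ from $v$ ends in $X_1$. The symmetric statements hold for walks to $u$, and $X_2\cap X_3=\emptyset$. So the four sets partition $V(H)$ up to $o(n)$ vertices, and have size $n/4+o(n)$.

For every $z\in N^+(x)$, the set $N^+(z)$ avoids $X_1$, $X_3$, and almost all of $X_0$. Thus $N^+(z)\approx X_2$. As $H$ is oriented, only $o(n)$ such $z$ lie in $X_2$, and so $N^+(x)\approx X_1$. Symmetrically, $N^-(y)\approx X_0$, and $N^-(z)\approx X_3$ for all $z\in N^-(y)$. Any $x'\in X_0\cap N^-(y)$ can take the role of $x$, so $N^+(x')\approx X_1$ too. We have found almost all edges of $X_3\to X_0\to X_1\to X_2$.

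It remains to find the edges from $X_2$ to $X_3$. A vertex of $X_2$ has no outneighbor in $X_1\cup N^-(y)$, so almost all its outneighbors lie in $X_2\cup X_3$. The same is true of the inneighbors of a vertex of $X_3$. So it suffices that one of $X_2$, $X_3$ spans $o(n^2)$ edges. If $X_2$ spans an edge, then by Claim~\ref{cla:acyclic} it spans an edge $rr'$ with $r'$ a sink of $H[X_2]$. Then $N^+(r')\approx X_3$. No edge $ss'$ in $X_3$ has $s\in N^+(r')$, since $yrr'ss'xy$ would be a closed $6$-walk. So $X_3$ spans $o(n^2)$ edges. This completes the proof of Lemma~\ref{lem:frame}.

\subsection{Cleaning the frame}

We return to $G$. Given a frame, define for every vertex $v$ the non-empty sets
\[
I(v)=\{i:N^-(v)\cap X_{i-1}\ne\emptyset\},\quad J(v)=\{j:N^+(v)\cap X_{j+1}\ne\emptyset\},\quad D(v)=J(v)-I(v).
\]
Thus $v$ can be entered like a vertex of $X_i$ and left like a vertex of $X_j$. The elements of $D(v)$ are the \emph{shifts} of $v$. Up to sign, they are the values of the sidewalks of~\cite{GV}.

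\begin{lemma}\label{lem:clean}
There are a frame and a set $Z$ of bounded size, disjoint from the blobs, such that
\begin{enumerate}
\item[(i)] every $v\notin Z$ has $D(v)=\{0\}$ if $\ell\ne6$, and $D(v)\subseteq\{0,-1\}$ if $\ell=6$;
\item[(ii)] every vertex of a blob has $\Omega(n)$ \emph{twins}, that is, vertices of the same blob with the same inneighbors and outneighbors in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any frame. Choose an integer $\mu=o(n)$ with $\mu\to\infty$ such that each vertex of a blob misses only $o(\mu)$ edges of the complete blow-up. Call two $2$-paths with ends in blobs \emph{compatible} if they are disjoint and all edges of the blow-up between an end of one and an end of the other are present.

Fix $i\ne j$, with $j\ne i-1$ if $\ell=6$. Take a maximal family $\cF$ of $2$-paths from $X_{i-1}$ to $X_{j+1}$ in which no two share an end and no vertex is the middle of more than $\mu$. We claim that $|\cF|<4\ell\mu$.

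Suppose not. Any $2$-path with ends in blobs is compatible with all but $3\mu+o(\mu)$ members of $\cF$, so $\cF$ has $\ell$ pairwise compatible members. Let $c\in\{3,\dots,k+2\}$ satisfy $c\equiv i-j\bmod k$. If $\ell=\alpha c+\beta k$ with $\alpha,\beta\ge0$, then $\alpha\ge1$. We then get $C_\ell$ by joining $\alpha$ of these members by $(c-2)$-paths in the frame, one of them lengthened by $\beta k$. Such $\alpha,\beta$ exist if $c<k$, as then $c$ divides $\ell$. For $c>k$ they exist by Lemma~\ref{lem:coin} and \eqref{eq:long}, or by $6=1\cdot6$, $9=5+4$, and $12=2\cdot6=7+5$.

The only exception is $k=4$, $c=6$, and odd $\ell$. Here $(*)$ gives a $2$-path between blobs of different parity. Close it up through the frame, either alone or together with a compatible member of $\cF$. We get cycles of length at most $12$ in both odd classes modulo $4$, and one of them can be lengthened to $C_\ell$. This proves the claim.

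For each pair $i,j$, put into $Z$ the fewer than $4\ell$ vertices that are the middle of $\mu$ members of $\cF$. Delete these vertices, and the ends of all members, from the blobs. Maximality gives (i). Each blob splits into boundedly many classes of twins, and we may assume that each class has size $o(n)$ or $\Omega(n)$. Deleting the former gives (ii).
\end{proof}

Fix such a frame, and suppose $\ell\ne6$. A vertex outside $Z$ has $I=J=\{i\}$ for some $i$, so it has edges from almost all of $X_{i-1}$ and to almost all of $X_{i+1}$. Together with (ii), this lets us \emph{link} vertices as follows. If $j\in J(u)$ and $i\in I(v)$, then for every fixed $q\ge3$ with $q\equiv i-j\bmod k$ we can go from $u$ to $v$ in $q$ steps, through distinct blob vertices outside any given bounded set. The same holds for $q=2$ if $u\to x\to v$ for some blob vertex $x$.

The \emph{shifts} of a $p$-path from $u$ to $v$ are the elements of $J(v)-I(u)-p$. Vertices count as $0$-paths. Linking disjoint paths cyclically gives a cycle whose length is congruent to minus the sum of the chosen shifts. We can use links of length at most $k+2$, and then lengthen one by a multiple of $k$. This proves the following.

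\begin{lemma}\label{lem:link}
Let $\ell\ne6$ and $p+t(k+2)<\ell+k$. Then no $t$ disjoint paths of total length $p$ have shifts adding up to $-\ell$.
\end{lemma}

\section{Semidegree threshold of $C_\ell$ with even $\ell\ge18$}\label{sec:even}

Every proper divisor of $k$ now divides $\ell$, so every non-trivial subgroup of $\Z_k$ contains $-\ell$. Let $\Sigma=\sum_v(D(v)\cup\{0\})$. Each element of $\Sigma$ is a sum of shifts of at most $k-1$ distinct vertices. Hence $-\ell\notin\Sigma$ by Lemma~\ref{lem:link} and \eqref{eq:long}. As $0\in\Sigma$, the stabilizer of $\Sigma$ is trivial. Writing $c_v=|D(v)\setminus\{0\}|$, we get from Theorem~\ref{thm:kneser}, as in~\cite{GV}, that
\begin{equation}\label{eq:cost}
\sum_vc_v\le k-2.
\end{equation}

Each remainder belongs to $I(v)$ for at least $\delta$ vertices $v$, and likewise to $J(v)$. So, for every $U\subseteq\Z_k$,
\begin{equation}\label{eq:count}
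k\delta-n\le\sum_v\bigl(|I(v)\cap U|+|J(v)\setminus U|-1\bigr).
\end{equation}

Call $v$ \emph{periodic} if $\Stab(D(v))$ is non-trivial. Then $0\notin D(v)$, since otherwise $-\ell\in D(v)$. Let $t$ be the number of periodic vertices, and let $z$ maximize $h=|\Stab(D(z))|$. By Theorem~\ref{thm:kneser}, $|I(v)|+|J(v)|-2$ is at most $c_v+h-2$ for periodic $v$, and at most $c_v$ for all other $v$. Adding \eqref{eq:count} for $U=\emptyset$ and $U=\Z_k$ gives
\begin{equation}\label{eq:first}
2(k\delta-n)\le k-2+t(h-2).
\end{equation}
If $h\le2$, then $k\delta-n\le\lfloor k/2\rfloor-1\le\gamma$, contrary to \eqref{eq:counter}. So $h\ge3$.

Let $U$ be the smallest set that contains $J(z)$ and contains $J(v)$ whenever it meets $I(v)$. Then $U$ misses $I(z)$. Otherwise there would be a cyclic sequence of distinct vertices, including $z$, in which the set $J$ of each vertex meets the set $I$ of the next. These vertices have shifts adding up to $0$. Since $-\ell\in\Stab(D(z))$, they also have shifts adding up to $-\ell$, which is impossible.

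For this $U$, the vertex $z$ contributes $-1$ to \eqref{eq:count}. Any other $v$ contributes at most $\max(|I(v)|,|J(v)|)-1\le|D(v)|-1$. This is at most $c_v$, and equals $c_v-1$ if $v$ is periodic. As $c_z\ge h$, we obtain from \eqref{eq:cost} that
\begin{equation}\label{eq:second}
k\delta-n\le k-2-h-t.
\end{equation}

Put $m=k/h$. If $t\ge m-2$, then \eqref{eq:second} gives $k\delta-n\le k-h-m$. If $t\le m-3$, then \eqref{eq:first} gives $2(k\delta-n)\le2(k-h-m)+4-h$, with the same conclusion. Finally, $k-h-m\le\gamma$ for every factorization $k=hm$. This contradicts \eqref{eq:counter}.

\section{Semidegree threshold of the remaining cycles}\label{sec:rest}

We are left with odd $\ell$, where $k=4$, and with $\ell\in\{6,12\}$. A \emph{transversal} $Q$ is a choice of a vertex $x_i\in X_i$ for every $i$. An \emph{ear} at \emph{position} $i$ is a path $x_izx_{i+1}$ (a \emph{forward} ear) or $x_{i+1}zx_i$ (a \emph{backward} ear). We use two facts.
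\begin{itemize}
\item[(F1)] If $z\in Z$ has no outneighbor in $Q$, then $|J(z)|\ge2$. The same holds for inneighbors and $I(z)$.
\item[(F2)] Let $\ell\ne6$, $\ell\ge3t$, and $\ell\equiv3t\bmod k$. Then $Q$ has no $t$ backward ears with distinct middles whose set of positions is an interval of $\Z_k$.
\end{itemize}
Fact (F1) holds because $N^+(z)$ misses $\Omega(n)$ twins in every blob. For (F2), write the positions as integers $e_1,\dots,e_t$ with $e_r-e_{r+1}\in\{0,1\}$ for $r<t$. Link each middle to the next one, cyclically, by a path of length $3+e_{r+1}-e_r$. This gives a $3t$-cycle, which can be lengthened to $C_\ell$.

\subsection{The case $\ell\equiv1\bmod4$}

Here $4\delta\ge n+2$ and $-\ell\equiv3$. By Lemma~\ref{lem:link}, no vertex has shift $3$. So by $(*)$ two vertices have shift $1$, and therefore no vertex has shift $2$. Thus $D(v)\subseteq\{0,1\}$ for all $v$.

Fix a transversal. The sizes of the sets
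\begin{equation}\label{eq:four}
N^+(x_1),\quad N^+(x_3),\quad N^-(x_0),\quad N^-(x_2)
\end{equation}
add up to at least $n+2$. The restriction on shifts allows only two intersections, $N^+(x_1)\cap N^-(x_0)$ and $N^+(x_3)\cap N^-(x_2)$. So there are two backward ears with distinct middles at even positions. By symmetry there is one at an odd position, and it has a different middle because $G$ is oriented. These three ears contradict (F2).

\subsection{The case $\ell\equiv3\bmod4$}

Here $4\delta\ge n+1$, $\ell\ge15$, and $-\ell\equiv1$. By Lemma~\ref{lem:link}, no path of length at most $3$ has shift $1$. A vertex with neighbors in all four blobs would have an outneighbor in some $X_i$ and an inneighbor in $X_{i+1}$, and thus shift $1$. The degrees of a transversal add up to at least $2n+2$, so two vertices have neighbors in three blobs. Each of them has at least two shifts, and by $(*)$ one of these is $3$. By Lemma~\ref{lem:link}, no vertex has shift $2$ and no third vertex has shift $3$.

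Hence every vertex has shift $0$. Partition $V(G)$ into sets $V_i$ with $i\in I(v)\cap J(v)$ for $v\in V_i$. We may assume $|V_0|<\delta$, so every vertex has an outneighbor outside $V_0$. Let $v_1$ be such an outneighbor of a vertex of $X_3$, let $v_2$ be one of $v_1$, and let $v_3$ be one of $v_2$. As $v_1$ has $\Omega(n)$ inneighbors in $X_3$, we get a path $v_0v_1v_2v_3$ with $v_0\in X_3$.

Since $0\in I(v_1)$ and $D(v_1)\subseteq\{0,3\}$, we have $v_1\in V_3$. An edge from $V_3$ to $V_1$ has shift $1$, and so does a $2$-path from $X_3\cup V_3$ to $V_2$. Hence $v_2\in V_3$, and then $v_3\in V_3$. But now $v_0v_1v_2v_3$ has shift $-3\equiv1$, a contradiction.

\subsection{The cycle $C_6$}

Here $4\delta\ge n+2$. There is no $2$-path with both ends in one blob and no $4$-path between opposite blobs, as either would close up to $C_6$. A vertex with an inneighbor in $X_{i+1}$ and an outneighbor in $X_i$ has shift $1$, so it lies in $Z$. For each $i$ there is at most one such vertex, because by Lemma~\ref{lem:clean}(ii) two of them could be joined both ways by disjoint $3$-paths. We call it $z_i$ if it exists.

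We consider only transversals that form a $4$-cycle. These cycles have no chords, as $Z$ avoids the blobs. So the middles of ears lie outside them.

\begin{claim}\label{cla:ears}
The set of positions of the ears of a transversal is $\{0,2\}$ or $\{1,3\}$.
\end{claim}

\begin{proof}
Call an ear \emph{odd} if it starts at $x_1$ or $x_3$, and \emph{even} otherwise. Suppose $z$ lies in $\alpha$ of the first two sets in \eqref{eq:four} and in $\beta$ of the last two. It is the middle of $\alpha\beta$ odd ears, and $\alpha\beta\ge\alpha+\beta-1$ unless $\{\alpha,\beta\}=\{0,2\}$. In that case call $z$ \emph{exceptional}. Summing over $z$, the odd ears and the exceptional vertices together number at least two.

Let $z$ be exceptional, say with $\alpha=2$. It has no outneighbor in $X_1\cup X_3$, so it has shift $1$ and lies in $Z$. By (F1) it has outneighbors in both $X_0$ and $X_2$, so $z=z_0=z_2$. The case $\beta=2$ is symmetric. Thus there is at most one exceptional vertex, and there is none if some odd ear is backward.

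So there is an odd ear, and by symmetry an even one. An odd and an even ear of the same direction would form a $4$-path between opposite blobs. After rotating the indices, all odd ears are therefore backward and all even ears are forward. Hence all ears are at positions $0$ and $2$. There is now no exceptional vertex, so there are two odd ears, one at each of these positions.
\end{proof}

Take a transversal with ears at positions $0$ and $2$, rotating the indices if needed. Suppose that $x_2$ and $x_3$ have a common outneighbor $z$. Then $z$ has $\Omega(n)$ outneighbors in $X_0\cup X_1$, and we can choose $x_0,x_1$ anew so as to include one. The new transversal has ears at position $2$ and at an odd position, contrary to Claim~\ref{cla:ears}. A common inneighbor is excluded in the same way.

By $(*)$ there are thus two ears at position $2$. At most one is backward, so there is a forward ear $x_2zx_3$. Likewise there is a forward ear $x_0z'x_1$. If $z=z'$, then $x_2zx_1$ is an ear at position $1$. Otherwise $x_0z'x_1x_2zx_3$ is a $6$-cycle. Both are impossible.

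\subsection{The cycle $C_{12}$}

Here $5\delta\ge n+2$ and $-\ell\equiv3\bmod5$. By Lemma~\ref{lem:link}, no vertex or edge has shift $3$, and no two disjoint ones have shifts $1,2$ or $4,4$.

\begin{claim}\label{cla:02}
All shifts of vertices and edges lie in $\{0,2\}$.
\end{claim}

\begin{proof}
Fix a transversal $Q$. Call a shift $j-i-p$ of a $p$-path from $u$ to $v$ \emph{attached} if $x_{i-1}u$ and $vx_{j+1}$ are edges. For attached shifts, all links can be given lengths between $2$ and $6$.

We first exclude three vertices with attached shifts $1,1,1$, and two vertices with attached shift $2$ together with a disjoint vertex or edge with attached shift $4$. Linking such a triple in its two cyclic orders gives two cycles of length $2$ modulo $5$. Neither can be lengthened to $C_{12}$, so their total length is at least $34$. The same six links form three cycles, one through each pair, of the same total length. By their remainders modulo $5$, these cycles have length at most $8$, $11$, and $9$ for the pairs of shifts $(1,1)$, $(2,2)$, and $(2,4)$, respectively. So the total is at most $29$, a contradiction.

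Let $v$ have $\alpha_v$ inneighbors and $\beta_v$ outneighbors in $Q$. Then $\sum_v(\alpha_v+\beta_v-2)\ge4$. Suppose that one of $\alpha_v,\beta_v$ is $0$ and the other is at least $3$. Then $D(v)=\{0,1,2,4\}$ by (F1) and Theorem~\ref{thm:kneser}. All other vertices then have only the shift $0$, and the sum is at most $3$. So this does not happen, and by Theorem~\ref{thm:kneser} every $v$ has at least $\alpha_v+\beta_v-2$ non-zero attached shifts. Over all vertices, this makes at least four.

At most one vertex has shift $4$, and distinct vertices cannot have shifts $1$ and $2$. So three vertices share the attached shift $1$ or $2$, and by the above it is $2$. This excludes shift $1$ for all vertices and edges. As $Q$ was arbitrary, it also excludes a vertex with shift $4$, since we could choose $Q$ to attach that shift. Hence every $Q$ has four vertices with attached shift $2$, which excludes an edge with shift $4$ in the same way.
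\end{proof}

Fix $Q$. By Claim~\ref{cla:02}, no vertex is the middle of two backward ears, and none has three inneighbors in $Q$. As $5\delta\ge n+2$, at least two vertices have two inneighbors in $Q$. Call them \emph{heavy}. The inneighbors of a heavy vertex $a$ in $Q$ are $x_{e+1}$ and $x_{e+3}$ for some $e$, and $J(a)=\{e-1\}$. By (F1), $a$ is the middle of a backward ear at position $e$. For an edge $av$ and $j\in J(v)$, both $j-e-3$ and $j-e$ are shifts of $av$. Therefore
\[
J(v)=\{e\}\quad\text{for all }v\in N^+(a).
\]

We show that there are two backward ears at position $e-1$. Say $e=0$, and consider the five sets
\begin{align*}
&N^+(x_0),\ N^-(x_4),\ N^+(a),\ N^+(a'),\ N^-(x_0)&&\text{if some $a'$ is heavy at position $2$},\\
&N^+(x_0),\ N^-(x_4),\ N^+(a),\ N^-(x_3),\ N^+(x_3)&&\text{otherwise}.
\end{align*}
Members of the first three sets satisfy $J\subseteq\{1,3\}$, $3\in J$, and $J=\{0\}$, respectively. Members of the last two satisfy $J=\{2\}$ and $4\in J$ in the first line, and $2\in J$ and $J\subseteq\{1,4\}$ in the second. No set $J$ has two consecutive elements, and a vertex of $N^+(x_0)\cap N^+(x_3)$ would be heavy at position $2$. So only the first two sets can meet. They share at least $5\delta-n\ge2$ vertices, as required.

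Finally, take two heavy vertices, at positions $e$ and $e'$. The set $\{e-1,e,e'-1,e'\}$ is an interval of $\Z_5$. Each of its positions carries a backward ear, and together they carry at least four. Discarding ears from one end until four remain, we contradict (F2). This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

For large primes $k$, the constant $\gamma$ is about half of the corresponding constant $k-2$ in the outdegree problem~\cite{GJK}. For proper prime powers, $\gamma/k$ tends to $1$, so the indegree condition gains much less. The difference comes entirely from the periodic vertices of Section~\ref{sec:even}.

Our proof gives no reasonable bound on how large $n$ must be. It would be interesting to know whether a bound polynomial in $\ell$ suffices.

\end{document}
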